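\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\Su}{\mathrm{Su}}
\newcommand{\BSu}{\mathrm{BSu}}
\newcommand{\TSu}{\mathrm{TSu}}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lie}{\mathit{Lie}}
\newcommand{\as}{\mathit{As}}
\newcommand{\prelie}{\mathit{PreLie}}
\newcommand{\postlie}{\mathit{PostLie}}
\newcommand{\dend}{\mathit{Dend}}
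\newcommand{\tridend}{\mathit{TriDend}}
\newcommand{\perm}{\mathit{Perm}}
\newcommand{\comtrias}{\mathit{ComTrias}}
\newcommand{\ot}{\otimes}
\newcommand{\bsq}{\mathbin{\blacksquare}}

\begin{document}

\title[Splitting and the unit of the black product]
{Splitting of operations and the unit of the Manin black product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Bai, Bellier, Guo and Ni that the bisuccessor and the trisuccessor of a binary quadratic operad are its Manin black products with $\prelie$ and $\postlie$. A successor can be moved onto one factor of a black product, and $\lie$ is the unit of this product. Hence the Jacobi identity is the only relation that has to be split. Both successors are treated at once, over any field, with no Koszul duality and no case-by-case comparison of relations. The nonsymmetric versions and the link with Rota-Baxter operators are also proved.
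\end{abstract}

\keywords{operad, successor, Manin black product, Jacobi identity, Rota-Baxter operator}

\maketitle

\tableofcontents

\section{Introduction}

The dendriform algebras of Loday~\cite{Lo} and the tridendriform algebras of Loday and Ronco~\cite{LR} express an associative product as a sum of two or three operations. Two sources of such splittings were soon found. One is the Rota-Baxter operator, by the work of Aguiar~\cite{Ag} and Ebrahimi-Fard~\cite{E}. The other is the Manin black product $\bullet$ of operads, introduced by Ginzburg and Kapranov~\cite{GK} and developed by Vallette~\cite{Va}, together with its nonsymmetric counterpart~\cite{EG,Lo2}.

Bai, Bellier, Guo and Ni~\cite{BBGN} unified these observations. They attached to each binary operad $\calp$ a {\bf bisuccessor} $\BSu(\calp)$ and a {\bf trisuccessor} $\TSu(\calp)$, and for quadratic $\calp$ they obtained
\begin{equation}\label{eq:main}
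\prelie\bullet\calp\cong\BSu(\calp)\to\RB_0(\calp),
\qquad
\postlie\bullet\calp\cong\TSu(\calp)\to\RB_1(\calp),
\end{equation}
where $\RB_\lambda(\calp)$ encodes $\calp$-algebras with a Rota-Baxter operator of weight $\lambda$.

The known proofs of the two isomorphisms are of two kinds. The original one lists three relations spanning those of $\prelie$ and seven spanning those of $\postlie$. After a reduction by symmetry, it matches their products with each type of quadratic monomial against a table of successors. The same plan was recently used for anti-successors~\cite{BGSW}. The other kind passes through Koszul duality. Gubarev and Kolesnikov~\cite{GuK1} showed, by an orthogonality argument and a dimension count, that the successors of $\calp$ are dual to the Hadamard products of $\calp^!$ with $\perm$ and $\comtrias$. One concludes because these Hadamard products are white products~\cite{Va} and because $\perm^!=\prelie$ and $\comtrias^!=\postlie$. Alternatively, one can combine the description of split algebras by tensoring with $\perm$- or $\comtrias$-algebras~\cite{GuK2} with the description of a black product through the Koszul dual of one factor~\cite{KS}. Bandiera~\cite{Ba} computed $\prelie\bullet\calp$ from cochains on an interval, using an adjunction with the white product.

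\smallskip

The purpose of this paper is to show that neither the matching nor the duality is needed. Write $\Su$ for either successor. It puts a new tensor factor on the \emph{left} of each vertex label of a tree, without looking at the label. Taking the black product with $\calp$ puts new tensor factors on the \emph{right}. The two constructions therefore commute, and since $\lie$ is the unit for $\bullet$, we get
\[
\Su(\calp)\cong\Su(\lie\bullet\calp)=\Su(\lie)\bullet\calp .
\]
What remains is to split the Jacobi identity, which takes one line for each axiom of a PostLie algebra.

The statements in~\eqref{eq:main} and the computation of $\Su(\lie)$ belong to~\cite{BBGN}, where the latter appears as an example. The unit property of $\lie$ goes back to~\cite{GK}, and our coordinates in arity three are those of~\cite{Va}. Our contribution is to prove the commutation directly, so that the example implies the theorem. For the arrows in~\eqref{eq:main} we use the induction of~\cite[Section~5]{BBGN} (see also~\cite{GuK1}), with its two statements merged into one. Everything is proved below from the definitions.

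\smallskip

Section~\ref{sec:succ} recalls the successors and computes those of $\lie$ and $\as$. Section~\ref{sec:manin} proves the isomorphisms in~\eqref{eq:main} and their nonsymmetric analogues. Section~\ref{sec:rb} constructs the arrows.

\section{Successors of trees and of operads}\label{sec:succ}

We work over an arbitrary field $\bfk$. For an element $\omega$ of an $\BS_2$-module we write $\omega'=\omega^{(12)}$, and we call $\omega$ skew-symmetric if $\omega'=-\omega$.

\subsection{Successors of a tree}

Let $V$ be an $\BS_2$-module. The component $\calt(V)(n)$ of the free operad on $V$ is spanned by planar binary trees whose leaves are labeled bijectively by $n$ variables and whose vertices are labeled by elements of $V$. We write trees as monomials, so that a tree is either a variable or of the form $\omega(\tau_1,\tau_2)$. Trees are linear in each vertex label, and are subject at each vertex to
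\begin{equation}\label{eq:flip}
\omega'(\tau_1,\tau_2)=\omega(\tau_2,\tau_1).
\end{equation}

To handle both successors together, we fix a space $D$, an element $\star\in D$ and a class of {\bf admissible} sets of variables according to one of the following rows.
\[
\begin{array}{|c|c|c|c|}
\hline
\Su & \text{basis of } D & \star & \text{admissible sets}\\ \hline
\BSu & {\prec},\ {\succ} & {\prec}+{\succ} & \text{singletons}\\ \hline
\TSu & {\prec},\ {\succ},\ {\cdot} & {\prec}+{\succ}+{\cdot} & \text{nonempty sets}\\ \hline
\end{array}
\]
Put
\[
d_{01}={\prec},\qquad d_{10}={\succ},\qquad d_{11}={\star},\qquad d_{00}={\cdot}\quad(\text{for $\TSu$ only}).
\]
The group $\BS_2$ acts on $D$ by exchanging $\prec$ with $\succ$ and fixing $\cdot$, so that $d_{ab}'=d_{ba}$. It acts diagonally on tensor products.

\begin{defn}[\cite{BBGN}]
Let $J$ be an admissible set. For a tree $\tau$, put $\varepsilon(\tau)=0$ if some leaf of $\tau$ lies in $J$, and $\varepsilon(\tau)=1$ otherwise. The {\bf successor} $\Su_J(\tau)\in\calt(D\ot V)$ is given by $\Su_J(x)=x$ for a variable $x$ and by
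\begin{equation}\label{eq:su}
\Su_J\big(\omega(\tau_1,\tau_2)\big)=(d_{ab}\ot\omega)\big(\Su_J(\tau_1),\Su_J(\tau_2)\big),
\qquad a=\varepsilon(\tau_1),\ b=\varepsilon(\tau_2).
\end{equation}
\end{defn}

When $J$ is a singleton, the case $a=b=0$ does not occur. On a branch with no leaf in $J$ every vertex receives the factor $\star$, which gives the tree denoted by $\widetilde\tau$ or $\widehat\tau$ in~\cite{BBGN}. The other values of $(a,b)$ are the cases of the recursion given there.

Since $d_{ab}'=d_{ba}$, Eq.~\eqref{eq:su} respects Eq.~\eqref{eq:flip} and defines a linear map on $\calt(V)(n)$. The recursion only asks which leaves lie in $J$, so a permutation $\sigma$ of the variables satisfies
\begin{equation}\label{eq:equiv}
\sigma\big(\Su_J(f)\big)=\Su_{\sigma(J)}(\sigma f),\qquad f\in\calt(V)(n).
\end{equation}

\subsection{Successors of a binary operad}

\begin{defn}[\cite{BBGN}]
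Let $\calp=\calt(V)/(R)$ be a binary operad. Its {\bf successor} is
\[
\Su(\calp):=\calt(D\ot V)/(\Su(R)),
\]
where $\Su(R)$ is the $\BS$-module generated by the elements $\Su_J(r)$, for $r$ a relation in $R$ and $J$ an admissible set of variables of $r$. The two rows of the table give the {\bf bisuccessor} $\BSu(\calp)$ and the {\bf trisuccessor} $\TSu(\calp)$.
\end{defn}

By Eq.~\eqref{eq:equiv}, it makes no difference whether $R$ is an $\BS$-module or a generating set of one. For nonsymmetric operads the definitions are the same, except that the variables stay in their natural order and there are no group actions.

\subsection{The successors of $\lie$ and $\as$}

The operad $\lie$ has one skew-symmetric generator $\mu$, and its space of relations is spanned by
\[
\Jac=\mu(\mu(x,y),z)+\mu(\mu(y,z),x)+\mu(\mu(z,x),y).
\]
The operad $\postlie$~\cite{Va1} is generated by an operation $\circ$ without symmetry and a skew-symmetric operation $[\,,]$. Its $\BS_3$-module of relations is generated by
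\begin{align*}
p_1&=(x\circ y)\circ z-x\circ\big(y\circ z-z\circ y+[y,z]\big)-(x\circ z)\circ y,\\
p_2&=[x,y]\circ z-[x,y\circ z]-[x\circ z,y],\\
p_3&=[[x,y],z]+[[y,z],x]+[[z,x],y].
\end{align*}
The operad $\prelie$ has only the generator $\circ$ and the relation $p_1$, with $[y,z]$ deleted.

\begin{prop}[\cite{BBGN}]\label{pp:lie}
We have $\BSu(\lie)=\prelie$ and $\TSu(\lie)=\postlie$, with the same generators and relations.
\end{prop}

\begin{proof}
Abbreviate $d\ot\mu$ to $d$, and put $x\circ y:=x\prec y$ and $[x,y]:=x\cdot y$. As $\mu'=-\mu$, the action on $D\ot\bfk\mu$ says exactly that $x\succ y=-y\circ x$ and that $[\,,]$ is skew-symmetric. This identifies the generators. Since $\Jac$ is invariant under cyclic permutations, Eq.~\eqref{eq:equiv} shows that one set $J$ of each size suffices to generate the relations. Term by term, we have
\begin{align*}
\Su_{\{x\}}(\Jac)&=(x\prec y)\prec z+(y\star z)\succ x+(z\succ x)\prec y=p_1,\\
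\Su_{\{x,y\}}(\Jac)&=(x\cdot y)\prec z+(y\prec z)\cdot x+(z\succ x)\cdot y=p_2,\\
\Su_{\{x,y,z\}}(\Jac)&=(x\cdot y)\cdot z+(y\cdot z)\cdot x+(z\cdot x)\cdot y=p_3.
\end{align*}
For $\BSu$ only the first line occurs, and $y\star z=y\circ z-z\circ y$.
\end{proof}

\begin{exam}[\cite{BBGN}]\label{ex:as}
The nonsymmetric operad $\as$ has the relation $(xy)z=x(yz)$. Its successors for $J=\{x\},\{y\},\{z\}$ are
\[
(x\prec y)\prec z=x\prec(y\star z),\quad
(x\succ y)\prec z=x\succ(y\prec z),\quad
(x\star y)\succ z=x\succ(y\succ z),
\]
and those for $J=\{x,y\},\{x,z\},\{y,z\},\{x,y,z\}$ are
\begin{gather*}
(x\cdot y)\prec z=x\cdot(y\prec z),\qquad (x\prec y)\cdot z=x\cdot(y\succ z),\\
(x\succ y)\cdot z=x\succ(y\cdot z),\qquad (x\cdot y)\cdot z=x\cdot(y\cdot z).
\end{gather*}
With the respective meanings of $\star$, the first three are the axioms of a dendriform algebra~\cite{Lo} and all seven are those of a tridendriform algebra~\cite{LR}. Thus $\BSu(\as)=\dend$ and $\TSu(\as)=\tridend$.
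\end{exam}

\section{Successors and the Manin black product}\label{sec:manin}

\subsection{Symmetric operads}

A tree with leaves $x,y,z$ has one of three types, according to which two leaves are joined first. So $\calt(V)(3)$ is the direct sum of three copies of $V\ot V$, spanned respectively by the trees
\[
m_1(\omega,\nu)=\omega(\nu(x,y),z),\quad
m_2(\omega,\nu)=\omega(\nu(y,z),x),\quad
m_3(\omega,\nu)=\omega(\nu(z,x),y).
\]

\begin{defn}[\cite{GK,Va}]\label{de:black}
Let $\calq=\calt(W)/(S)$ and $\calp=\calt(V)/(R)$ be binary quadratic operads, with $\BS_3$-modules of relations $S\subseteq\calt(W)(3)$ and $R\subseteq\calt(V)(3)$. Their {\bf Manin black product} is
\[
\calq\bullet\calp:=\calt(W\ot V\ot\sgn)/(s\bullet r\mid s\in S,\ r\in R).
\]
Here $W\ot V\ot\sgn$ is the space $W\ot V$ with the action $(\alpha\ot\omega)'=-\alpha'\ot\omega'$, and $s\bullet r$ is the bilinear product given by
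\begin{equation}\label{eq:black}
m_i(\alpha,\beta)\bullet m_j(\omega,\nu)=\delta_{ij}\,m_i(\alpha\ot\omega,\beta\ot\nu).
\end{equation}
\end{defn}

\begin{remark}
The element $s\bullet r$ is denoted by $\Psi(s\ot r)$ in~\cite{BBGN} and~\cite[Section~4.3]{Va}. The map $\Psi$ is introduced, for finite-dimensional $V$ and $W$, as the transpose of the map
\[
m_i(f_1\ot g_1,f_2\ot g_2)\longmapsto m_i(f_1,f_2)\ot m_i(g_1,g_2)
\]
on trees with dual labels, under the pairing $\langle m_i(f,g),m_j(\omega,\nu)\rangle=\delta_{ij}f(\omega)g(\nu)$. Eq.~\eqref{eq:black} is this transpose written out. It makes sense in any dimension, and we need no finiteness assumption.
\end{remark}

\begin{lemma}\label{le:comm}
For binary quadratic operads $\calq$ and $\calp$, we have $\Su(\calq\bullet\calp)=\Su(\calq)\bullet\calp$.
\end{lemma}

\begin{proof}
Both operads are generated by $D\ot W\ot V\ot\sgn$. Their relations are generated by the elements $\Su_J(s\bullet r)$ and $\Su_J(s)\bullet r$ respectively, for $s\in S$, $r\in R$ and $J$ admissible. So it is enough to prove
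\begin{equation}\label{eq:comm}
\Su_J(s\bullet r)=\Su_J(s)\bullet r,\qquad s\in\calt(W)(3),\ r\in\calt(V)(3).
\end{equation}
By bilinearity, let $s=m_i(\alpha,\beta)$ and $r=m_j(\omega,\nu)$. By Eq.~\eqref{eq:su}, $\Su_J$ tensors the two labels of any tree of type $m_i$ on the left with elements $d,e\in D$ that depend only on $i$ and $J$. Hence both sides equal $\delta_{ij}\,m_i(d\ot\alpha\ot\omega,\ e\ot\beta\ot\nu)$.
\end{proof}

\begin{theorem}[\cite{BBGN}]\label{thm:main}
Every binary quadratic operad $\calp$ satisfies
\[
\BSu(\calp)\cong\prelie\bullet\calp,\qquad \TSu(\calp)\cong\postlie\bullet\calp.
\]
\end{theorem}

\begin{proof}
Let $\calp=\calt(V)/(R)$. Since $\mu'=-\mu$, the map $\mu\ot\omega\mapsto\omega$ identifies the $\BS_2$-modules $\bfk\mu\ot V\ot\sgn$ and $V$. Since $\Jac=\sum_i m_i(\mu,\mu)$, Eq.~\eqref{eq:black} then gives $\Jac\bullet r=r$ for every $r$. Thus $\lie\bullet\calp\cong\calp$ by an isomorphism of presentations, and Lemma~\ref{le:comm} gives
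\[
\Su(\calp)\cong\Su(\lie\bullet\calp)=\Su(\lie)\bullet\calp.
\]
Now apply Proposition~\ref{pp:lie}.
\end{proof}

The isomorphism matches ${\prec}\ot\omega$ with ${\circ}\ot\omega$ and ${\cdot}\ot\omega$ with $[\,,]\ot\omega$, so it is the one constructed in~\cite{BBGN}.

\begin{remark}
The proof of $\Su(\calp)\cong\Su(\lie)\bullet\calp$ never uses the values of the $d_{ab}$. It only needs $d_{ab}'=d_{ba}$ and a class of admissible sets that is stable under permutations. If we change the sign of $\star$ and also admit $J=\emptyset$, we obtain the anti-successors of~\cite{BGSW}. So the same proof shows that each anti-successor of $\calp$ is the black product of $\calp$ with the corresponding anti-successor of $\lie$, as was found there.
\end{remark}

\subsection{Nonsymmetric operads}

In the nonsymmetric setting there are two types of trees with three leaves, and we put
\[
m_1(\omega,\nu)=\omega(\nu(x,y),z),\qquad m_2(\omega,\nu)=-\omega(x,\nu(y,z)).
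\]
The {\bf black square product} $\calq\bsq\calp$ of~\cite{EG,Lo2,Va} is generated by $W\ot V$. To form its relations, one writes each relation of $\calq$ and of $\calp$ as an equality between a left-bracketed and a right-bracketed expression, and tensors left sides with left sides and right sides with right sides. Because of the sign in $m_2$, the results are the elements $s\bullet r$ given by Eq.~\eqref{eq:black}.

\begin{theorem}[\cite{BBGN}]
Every binary quadratic nonsymmetric operad $\calp$ satisfies
\[
\BSu(\calp)\cong\dend\bsq\calp,\qquad \TSu(\calp)\cong\tridend\bsq\calp.
\]
\end{theorem}

\begin{proof}
If $\mu$ now denotes the generator of $\as$, its relation is $\sum_i m_i(\mu,\mu)$, so $\as\bsq\calp\cong\calp$. The proof of Eq.~\eqref{eq:comm} applies word for word. Therefore $\Su(\calp)\cong\Su(\as\bsq\calp)=\Su(\as)\bsq\calp$, and Example~\ref{ex:as} identifies $\Su(\as)$.
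\end{proof}

\section{Successors and Rota-Baxter operators}\label{sec:rb}

In this section $\calp=\calt(V)/(R)$ is a binary operad, not necessarily quadratic. The nonsymmetric case is obtained by omitting the group actions.

\begin{defn}
For $\lambda\in\bfk$, the operad $\RB_\lambda(\calp)$ of {\bf Rota-Baxter $\calp$-algebras of weight $\lambda$} is generated by $V$ and a unary operation $P$, subject to $R$ and to
\begin{equation}\label{eq:rb}
P\big(\omega(x,Py)+\omega(Px,y)+\lambda\,\omega(x,y)\big)=\omega(Px,Py),\qquad\omega\in V.
\end{equation}
\end{defn}

\begin{theorem}[\cite{BBGN}]\label{thm:rb}
There are morphisms of operads $\BSu(\calp)\to\RB_0(\calp)$ and $\TSu(\calp)\to\RB_1(\calp)$ given on generators by
\[
{\prec}\ot\omega\mapsto\omega(x,Py),\qquad
{\succ}\ot\omega\mapsto\omega(Px,y),\qquad
{\cdot}\ot\omega\mapsto\omega(x,y)\quad(\text{for $\TSu$ only}).
\]
\end{theorem}

\begin{proof}
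Take $\lambda=0$ for $\BSu$ and $\lambda=1$ for $\TSu$. The assignment is $\BS_2$-equivariant, so it extends to a morphism $\xi\colon\calt(D\ot V)\to\RB_\lambda(\calp)$. With $P^0=\mathrm{id}$, each $d_{ab}$ satisfies
\begin{equation}\label{eq:local}
P^{ab}\big(\xi(d_{ab}\ot\omega)(x,y)\big)=\omega(P^ax,P^by).
\end{equation}
Indeed, this is the definition of $\xi$ when the product $ab$ is $0$, and it is Eq.~\eqref{eq:rb} when $ab=1$.

Fix an admissible set $J$, and let $\tau^J$ be the result of substituting $Px$ for each variable $x\notin J$ in $\tau$. We claim that $P^{\varepsilon(\tau)}\xi(\Su_J\tau)=\tau^J$ for every tree $\tau$. For a variable this is the definition of $\tau^J$. For $\tau=\omega(\tau_1,\tau_2)$ we have $\varepsilon(\tau)=\varepsilon(\tau_1)\varepsilon(\tau_2)$, so Eq.~\eqref{eq:local} and induction give
\[
P^{\varepsilon(\tau)}\xi(\Su_J\tau)
=\omega\big(P^{\varepsilon(\tau_1)}\xi(\Su_J\tau_1),\,P^{\varepsilon(\tau_2)}\xi(\Su_J\tau_2)\big)
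=\omega(\tau_1^J,\tau_2^J)=\tau^J.
\]
If $J$ is an admissible set of variables of a relation $r\in R$, then $\varepsilon$ vanishes on every tree occurring in $r$. Hence $\xi(\Su_J r)=r^J=0$, and $\xi$ factors through $\Su(\calp)$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:rb} together establish~\eqref{eq:main}. In terms of algebras they give the following statement.

\begin{coro}
Let $\calp$ be a binary quadratic operad. A Rota-Baxter operator of weight zero (resp.\ one) on a $\calp$-algebra makes it an algebra over $\prelie\bullet\calp$ (resp.\ $\postlie\bullet\calp$), with the operations of Theorem~\ref{thm:rb}.
\end{coro}

\end{document}
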